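\documentclass{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Agot}{\mathfrak{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\esca}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Calabi--Yau theorem for null curves]
{A Short Proof of the Calabi--Yau Theorem\\ for Null Curves in $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\subset\C^3$ be a real subspace not contained in a complex line, and let
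$\Omega\subset V$ be a convex domain. Every open orientable surface has a
hyperbolic complex structure carrying a complete null curve whose orthogonal
projection to $V$ is a proper map into $\Omega$. For coordinate subspaces this
is the main theorem of Alarc\'on and L\'opez in \emph{Null curves in $\C^3$ and
Calabi--Yau conjectures}. We give a short proof, which includes their
approximation statement. One explicit perturbation of the spinor data yields
both properness and completeness, and the only analytic results quoted are
classical theorems on scalar functions on Riemann surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Calabi--Yau problem asks how far completeness prevents a minimal surface
from being confined in space. Jorge and Xavier \cite{JX} found a complete
nonflat minimal disc in a slab of $\R^3$, and Nadirashvili \cite{Na} found one
in a ball. Ferrer, Mart\'in and Meeks \cite{FMM} obtained complete proper
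examples of any orientable topological type in any convex domain of $\R^3$.

A \emph{null curve} is a holomorphic immersion $F=(F_1,F_2,F_3)$ of a Riemann
surface into $\C^3$ with $\sum_j(dF_j)^2=0$. Its real and imaginary parts are
conjugate minimal surfaces, so confining $F$ means confining two minimal
surfaces at once. This was achieved by Alarc\'on and L\'opez \cite{AL}. We
state their theorem without coordinates.

\begin{definition}
A real linear subspace $V\subset\C^3\equiv\R^6$ is \emph{wide} if no complex
line contains it. We write $\Pi\colon\C^3\to V$ for the orthogonal projection.
\end{definition}

\begin{quote}
{\bf Main Theorem.} {\em Let $\Omega$ be a convex domain in a wide subspace
$V$, the case $\Omega=V$ included. Every open orientable surface is
homeomorphic to a hyperbolic Riemann surface $N$ which admits a complete null
curve $F\colon N\to\Pi^{-1}(\Omega)$ with $\Pi\circ F\colon N\to\Omega$ proper.}
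\end{quote}

The spaces $\R^\rho$ given by the wide sequences $\rho$ of \cite{AL} are
exactly the wide coordinate subspaces. We also prove the sharper form
\cite[Theorem 3.2]{AL}, in which a given compact null curve is approximated;
see Theorem \ref{th:main}.

The proof in \cite{AL} rests on the Runge--Mergelyan theorem for null curves
with one prescribed coordinate \cite{AL1}. It exhausts $\Omega$ by strictly
convex domains whose curvatures and mutual distances make a certain series
diverge. It then deforms the curve one boundary sector at a time, following
positions and lengths through all these deformations. Another construction of a
complete bounded null disc is given in \cite{FMUY}.

A second approach is the Riemann--Hilbert method of Alarc\'on and Forstneri\v c
\cite{AF2}, developed further with Drinovec Drnov\v sek and L\'opez
\cite{ADFL}. It can prescribe the complex structure of a bordered surface,
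which we do not attempt. Besides Mergelyan approximation for null curves, it
uses the gluing of holomorphic sprays and the exposing of boundary points.
Recently M\o ller \cite[Theorem 15]{Mo} gave a direct proof of Nadirashvili's
theorem with perturbations modeled on those of \cite{AF2,ADFL}. That theorem
concerns a disc in $\R^3$, so periods, properness and the imaginary part do not
enter.

Our proof uses one perturbation. Write $dF=\Phi(u)\theta$, where
$\Phi\colon\C^2\to\C^3$ is the quadratic parametrization of the null cone, and
let $f$ be an Ahlfors function of the compact surface at hand. We add to $u$ a
term $\sqrt n\sum_k b_kf^{kn}$. A single pointwise estimate describes the
result along the whole boundary (Claim \ref{cl:discs}), so nothing has to be
glued and there is no recursion over sectors. Two choices of the coefficients
finish the argument.
\begin{itemize}
\item An explicit curve of Enneper type moves the boundary out of any compact
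convex set in one step. Of $\Omega$ we use only the separation of points from
convex sets, and all wide subspaces are treated alike.
\item A null line whose direction varies along the boundary increases the
intrinsic radius and hardly moves the curve. The direction solves a quadratic
equation, whose roots may be exchanged around a boundary curve. We get around
this by keeping the total displacement small at one point of each boundary
curve. This replaces the exposing of points.
\end{itemize}
The approximation of null curves that we need is local and prescribes no
coordinate. It is proved in Section \ref{sec:null}.

Several ideas are borrowed. Nadirashvili \cite{Na} introduced displacements of
size $\delta$, orthogonal to the position vector, which gain length of order
$\delta$ at a cost of order $\delta^2$. On the disc, with $f(z)=z$, our
perturbation is essentially that of \cite{AF2} and \cite[Lemma 3.1]{ADFL}.
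Varying its direction and reading off the gain in length on a thin annulus is
done in \cite{Mo}. Treating completeness separately, by a uniformly small
deformation, follows \cite[Section 4]{ADFL}. The arcs attached in Step 2 of
Section \ref{sec:lemma} and the recursion in Section \ref{sec:main} come from
\cite{AL}. Lemma \ref{lem:periods} is a form of the period dominating sprays of
\cite[Lemma 5.1]{AF1}. Lemma \ref{lem:enneper} imitates the classical use of
Levi polynomials; compare \cite{ADFL2}. Our contribution is the use of the
Ahlfors function together with the two devices listed above.

\section{Preliminaries}\label{sec:prelim}

We denote Euclidean norms by $|\cdot|$. For $\nu,z\in\C^3$ we put
$\ell_\nu(z)=\sum_j\bar\nu_jz_j$, so that $\esca{\nu,z}=\re\ell_\nu(z)$ is the
scalar product of $\R^6$. A map is holomorphic, or a null curve, \emph{on} a
compact set if it is so on some neighborhood of that set.

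\subsection{Riemann surfaces}

Let $\Ncal$ be an open Riemann surface. A \emph{region} is a compact connected
subsurface of $\Ncal$ with real analytic boundary. A compact set is
\emph{Runge} if its complement has no relatively compact component. For
subsurfaces and graphs this means that the inclusion is injective on
$H_1(\cdot,\Z)$.

A connected set $S\subset\Ncal$ is \emph{admissible} if it is the union of
finitely many disjoint regions and finitely many (possibly no) disjoint smooth
compact arcs, each meeting the regions exactly in one or both of its endpoints,
and transversally. A \emph{thickening} of $S$ is a region $M'$ that is a regular
neighborhood of $S$. Thus $S$ lies in the interior of $M'$ and is a deformation
retract of $M'$, and $M'\setminus S$ consists of half-open annuli. Every
neighborhood of $S$ contains a thickening. If one thickening of $S$ lies in the
interior of another, then the larger is a thickening of the smaller.

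We quote three classical theorems.
\begin{enumerate}
\item[(W)] (Weierstrass, Florack; see \cite[\S26]{Fo}.) On an open Riemann
surface every divisor is principal. Hence there is a holomorphic $1$-form
without zeros, and every meromorphic function is a quotient of holomorphic
functions without common zeros.
\item[(M)] (Runge, Mergelyan, Bishop; see \cite{Bi,Ro} and
\cite[Section 2]{FFW}.) Let $C$ be a compact subset of an open Riemann surface
$W$. Let $T\subset W\setminus C$ be a finite set meeting every relatively
compact component of $W\setminus C$; for Runge $C$ it may be empty. Then every
continuous function on $C$ that is holomorphic in $C^\circ$ is a uniform limit
of meromorphic functions on $W$ with poles only in $T$.
\item[(A)] (Ahlfors \cite{Ah}.) On every region $M$ there is a nonconstant
holomorphic function $f$ with $|f|=1$ on $\partial M$.
\end{enumerate}
We call $f$ an \emph{Ahlfors function}. It is holomorphic across $\partial M$
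by reflection. By the maximum principle, $|f|<1$ in $M^\circ$, $f$ has a zero,
and $df\ne0$ on $\partial M$. In particular $f$ maps each boundary curve onto
the unit circle.

\subsection{Null curves in $\C^3$ and spinors}\label{sec:null}

Let $\Agot=\{z\in\C^3: z_1^2+z_2^2+z_3^2=0\}$. The symmetric bilinear map
\[
\Phi(a,b)=\big(a_1b_1-a_2b_2,\ i(a_1b_1+a_2b_2),\ a_1b_2+a_2b_1\big),
\qquad a,b\in\C^2,
\]
gives a quadratic map $\Phi(a)=\Phi(a,a)$ of $\C^2$ onto $\Agot$, with
$|\Phi(a)|=\sqrt2\,|a|^2$. It identifies $\mathbb{CP}^1$ with the conic defined
by $\Agot$. The quadratic form $\ell_\nu\circ\Phi$ has determinant
$-\sum_j\bar\nu_j^2$. Therefore
\begin{equation}\label{eq:roots}
\text{if $\nu\notin\Agot$, then $\ell_\nu(\Phi(a))=0$ has two distinct roots
$[a]\in\mathbb{CP}^1$.}
\end{equation}

By (W), every null curve $F$ on a region satisfies $dF=\Phi(u)\theta$, where
$u$ is a holomorphic map to $\C^2\setminus\{0\}$ and $\theta$ is a holomorphic
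$1$-form without zeros. Conversely, if such a form $\Phi(u)\theta$ is exact,
its primitives are null curves. We call $F$ \emph{nonflat} if its image lies in
no affine complex line. By the identity principle, the values of $u$ along any
arc then span $\C^2$. Nonflatness persists under small perturbations. We write
$\dist_F$ for the distance defined by the length element $|dF|$.

The next lemma removes zeros and corrects periods. The correction is
multiplicative, so it remains relatively small where the spinor is large.

\begin{lemma}\label{lem:periods}
Let $S$ be admissible, let $\theta$ be a holomorphic $1$-form without zeros on
$S$, and let $\Gamma\subset S$ be a finite graph with smooth edges which is a
deformation retract of $S$. Let $u\colon\Gamma\to\C^2$ be piecewise continuous,
and assume that on each edge its values at points of continuity span $\C^2$.
Let $v_n\colon S\to\C^2$ be holomorphic, with $v_n\to u$ in $L^2(\Gamma)$.

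Then there are vectors $c_n\to0$ and holomorphic $2\times2$ matrix functions
$B_n\to0$, uniformly on $S$, such that for large $n$ the map
$u_n=(I+B_n)(v_n+c_n)$ has no zeros on $S$ and
$\int_\sigma\Phi(u_n)\theta=\int_\sigma\Phi(u)\theta$ for every edge $\sigma$.
\end{lemma}

\begin{proof}
For $v\in L^2(\Gamma,\C^2)$ and a holomorphic matrix function $B$ on $S$, put
\[
\mathcal P(v,B)=\Big(\int_\sigma\Phi(v+Bv)\,\theta\Big)_\sigma
\in\bigoplus_\sigma\C^3 .
\]
The derivative in $B$ at $(u,0)$ is
$B\mapsto(2\int_\sigma\Phi(u,Bu)\theta)_\sigma$. To see that it is onto, let
$\lambda_\sigma$ be linear forms on $\C^3$ with
$\sum_\sigma\int_\sigma\lambda_\sigma(\Phi(u,Bu))\theta=0$ for all $B$. The
graph $\Gamma$ is Runge in the interior of a thickening of $S$, so by (M) this
identity holds for all continuous $B$ on $\Gamma$. Concentrating $B$ at an
interior point $x$ of $\sigma$ where $u$ is continuous, we get
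$\lambda_\sigma(\Phi(u(x),b))=0$ for all $b\in\C^2$. These vectors $u(x)$ span
$\C^2$, and $\Agot$ spans $\C^3$, so $\lambda_\sigma=0$.

Restrict $B$ to a finite dimensional space on which the derivative is
bijective. The implicit function theorem gives $B(v)$, continuous for $v$ near
$u$, with $B(u)=0$ and $\mathcal P(v,B(v))=\mathcal P(u,0)$. Since $v_n(S)$ has
measure zero in $\C^2$, we can choose $c_n\to0$ with $-c_n\notin v_n(S)$. Take
$B_n=B(v_n+c_n)$, and note that $I+B_n$ is invertible on $S$ for large $n$.
\end{proof}

\begin{lemma}\label{lem:arcs}
Let $S$ be admissible, and let $F\colon S\to\C^3$ be a continuous map which
restricts to a nonflat null curve on each region of $S$. Then $F$ is a uniform
limit of nonflat null curves on $S$.
\end{lemma}

\begin{proof}
Let $M$ be the union of the regions, and write $dF=\Phi(u)\theta$ on $M$.
Extend $\theta|_M$ continuously and without zeros over the arcs. By (W) and (M)
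we can approximate it by a holomorphic form $\theta'$ without zeros on $S$.
Replacing $(u,\theta)$ by $(u\sqrt{\theta/\theta'},\theta')$, we may assume that
$\theta$ is holomorphic and without zeros on $S$.

The complex cone $\Agot$ contains a basis of $\C^3$. So, after a uniformly
small change of $F$ on each arc with the endpoints fixed, $F$ traces there a
polygon whose sides have directions in $\Agot$ and are not all in one complex
direction. We parametrize each side regularly. Then $dF=\Phi(u)\theta$ also
along the arcs, with $u$ piecewise continuous and spanning $\C^2$ on each arc.

Approximate $u$ in $L^2$ on the arcs by continuous extensions of $u|_M$, and
apply (M). This gives holomorphic maps $v_n$ on $S$ that tend to $u$ uniformly
on $M$ and in $L^2$ on the arcs. Apply Lemma \ref{lem:periods} with a graph
$\Gamma$ having the arcs among its edges. The maps $u_n$ tend to $u$ in the
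same sense, and $\Phi(u_n)\theta$ has the same periods as $dF$, namely zero.
Suitably normalized, the primitives of $\Phi(u_n)\theta$ converge to $F$
uniformly on $S$.
\end{proof}

\subsection{Convex domains and wide subspaces}

From now on $V$ is wide and $\Omega\subset V$ is a convex domain. If $F$ is
holomorphic on a region $M$, then $\Pi F:=\Pi\circ F$ is harmonic, so
$\Pi F(M)$ lies in the convex hull of $\Pi F(\partial M)$. We call this the
\emph{convex hull property}. If $K\subset\Omega$ is compact and convex, then
$\Omega\setminus K$ is connected, because $\dim_\R V\ge2$. For $\nu\in V$ we
have $\esca{\nu,z}=\esca{\nu,\Pi z}$, and we put
$h_K(\nu)=\max_{y\in K}\esca{\nu,y}$.

The set $V\setminus\Agot$ is dense in $V$. Otherwise $\sum_jz_j^2$ would vanish
on $V$, hence on its complex span, whereas $\Agot$ contains no complex plane.

Given $\nu\in V\setminus\Agot$, we now construct a disc each of whose points
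either projects far away or has almost nonnegative height in the direction
$\nu$. On the boundary of the disc that height is large.

\begin{lemma}\label{lem:enneper}
Let $\nu\in V\setminus\Agot$ and $R,\eta>0$. There is a polynomial map
$P\colon\C\to\C^2$ with $P(0)=0$ such that
$E(z)=\int_0^z\Phi(P(\zeta))\,d\zeta/\zeta$ satisfies, for $0\le s\le1$ and
$|z|\le1$,
\begin{equation}\label{eq:enneper}
|s\,\Pi E(z)|\le R\quad\Longrightarrow\quad
\esca{\nu,sE(z)}\ge 2Rs|z|^4-\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $[a]$ and $[b]$ be the roots in \eqref{eq:roots}. Then $\Phi(a)$ and
$\Phi(b)$ span $\ker\ell_\nu$, and $\ell_\nu(\Phi(a,b))\ne0$. As $V$ is wide,
there is $\mu\in V\setminus\C\nu$, and $\ell_\mu$ does not vanish identically
on $\ker\ell_\nu$. After exchanging $a$ and $b$ if necessary and rescaling
them, we have $\ell_\mu(\Phi(a))=2$ and $\ell_\nu(\Phi(a,b))=-4R$. For $t\ge1$
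take $P(z)=tza+t^{-1}z^3b$, so that
\[
E(z)=\frac{t^2z^2}{2}\,\Phi(a)+\frac{z^4}{2}\,\Phi(a,b)
+\frac{z^6}{6t^2}\,\Phi(b).
\]
With $x=\re(z^2)$ we get, uniformly in $|z|\le1$ and $t\ge1$,
\[
\esca{\nu,E(z)}=2R|z|^4-4Rx^2,\qquad \esca{\mu,E(z)}=t^2x+O(1).
\]
If $|s\,\Pi E(z)|\le R$, the second formula gives $sx^2\le s|x|=O(t^{-2})$.
The first then gives \eqref{eq:enneper} for large $t$.
\end{proof}

\section{Main Theorem}\label{sec:main}

The theorem follows by iterating the next lemma, whose proof occupies Section
\ref{sec:lemma}.

\begin{lemma}\label{lem:main}
Let $K\subset L$ be nonempty compact convex subsets of $\Omega$, and let $F$ be
a nonflat null curve on a region $M$ with
$\Pi F(\partial M)\subset\Omega\setminus K$. Let $p_0\in M^\circ$ and
$\epsilon>0$. Then every neighborhood of $M$ contains a thickening $\hat M$ of
$M$ carrying a nonflat null curve $\hat F$ such that
\begin{enumerate}[\rm (i)]
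\item $|\hat F-F|<\epsilon$ on $M$,
\item $\Pi\hat F(\hat M\setminus M^\circ)\subset\Omega\setminus K$,
\item $\Pi\hat F(\partial\hat M)\subset\Omega\setminus L$,
\item $\dist_{\hat F}(p_0,\partial\hat M)>1/\epsilon$.
\end{enumerate}
\end{lemma}

In the following statement, $\mathcal C^1$ norms refer to any fixed metric on
$\Ncal$.

\begin{theorem}\label{th:main}
Let $\Omega$ be a convex domain in a wide subspace $V$, and let
$K\subset\Omega$ be nonempty, compact and convex. Let $M\subset\Ncal$ be a
compact Runge topological subsurface, and let $X$ be a null curve on $M$ with
$\Pi X(\partial M)\subset\Omega\setminus K$. For every $\xi>0$ there are a
domain $N\subset\Ncal$ and a null curve $Y\colon N\to\C^3$ such that
\begin{enumerate}[\rm (a)]
\item $M\subset N$, $N$ is homeomorphic to $\Ncal$, and the inclusion induces
an isomorphism $H_1(N,\Z)\to H_1(\Ncal,\Z)$,
\item $\|Y-X\|_{\mathcal C^1(M)}<\xi$,
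\item $Y$ is complete,
\item $\Pi Y$ maps $N$ properly into $\Omega$, and
$\Pi Y(N\setminus M^\circ)\subset\Omega\setminus K$.
\end{enumerate}
\end{theorem}

In the notation of \cite{AL}, the choice $V=\R^\rho$ and
$K=\overline{\Lambda_{-r}}$ gives \cite[Theorem 3.2]{AL}.

\begin{proof}
Suppose that $X$ is flat on a component of $M$. There it has the form
$c+h\Phi(a)$, with $h$ a holomorphic function without critical points. We
replace it by the nonflat null curve $c+\int_0^h\Phi(a+\zeta b)\,d\zeta$, where
$b$ is small and linearly independent of $a$. Next we add thin collars to the
components of $M$ to make them regions. If there are several, we join them by
arcs without creating new cycles, extend $X$ over the arcs with values in the
connected open set $\Pi^{-1}(\Omega\setminus K)$, and apply Lemma
\ref{lem:arcs}. Passing to a thin thickening, we obtain a Runge region $M_0$
with $M\subset M_0^\circ$ and a nonflat null curve $F_0$ on $M_0$, as
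$\mathcal C^1$-close to $X$ on $M$ as we wish, with
$\Pi F_0(M_0\setminus M^\circ)\subset\Omega\setminus K$. By the Cauchy
estimates there is $\epsilon_0>0$ such that every holomorphic map $Y$ with
$|Y-F_0|\le2\epsilon_0$ on $M_0$ satisfies (b) and
$\Pi Y(M_0\setminus M^\circ)\subset\Omega\setminus K$.

Fix $p_0\in M_0^\circ$ and compact convex sets $K=K_0\subset K_1\subset\cdots$
in $\Omega$ whose interiors cover $\Omega$. Since $M_0$ is Runge, $\Ncal$ is
obtained from it by attaching collars and $1$-handles. That is, $\Ncal$ is
exhausted by regions $W_0\subset W_1\subset\cdots$, where $W_0$ is a thickening
of $M_0$, $W_j$ is a thickening of $W_{j-1}\cup\alpha_j$, and $\alpha_j$ is
either empty or an arc with both endpoints on $\partial W_{j-1}$.

\begin{claim}
For $j\ge1$ there are regions $M_j$, nonflat null curves $F_j$ on $M_j$, and
numbers $\epsilon_j\in(0,\epsilon_{j-1}/2)$ such that
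\begin{enumerate}[\rm (I$_j$)]
\item $M_{j-1}\subset M_j^\circ$, and $W_j$ is a thickening of $M_j$,
\item $|F_j-F_{j-1}|<\epsilon_{j-1}$ on $M_{j-1}$,
\item $\Pi F_j(\partial M_j)\subset\Omega\setminus K_j$,
\item every holomorphic map $Y$ with $|Y-F_j|\le2\epsilon_j$ on $M_j$ is an
immersion on $M_{j-1}$ and satisfies
\begin{equation}\label{eq:stable}
\Pi Y(M_j\setminus M_{j-1}^\circ)\subset\Omega\setminus K_{j-1},
\qquad \dist_Y(p_0,\partial M_j)>j .
\end{equation}
\end{enumerate}
\end{claim}

\begin{proof}
Suppose the construction is done up to $j-1$, and note that (III$_0$) holds.
Prolong $\alpha_j$ across the annuli $W_{j-1}\setminus M_{j-1}^\circ$ to an arc
$\gamma$ with endpoints on $\partial M_{j-1}$; if $\alpha_j$ is empty, so is
$\gamma$. Then $W_j$ is a thickening of $S=M_{j-1}\cup\gamma$. By
(III$_{j-1}$) we can extend $F_{j-1}$ continuously over $\gamma$ with values in
$\Pi^{-1}(\Omega\setminus K_{j-1})$. Lemma \ref{lem:arcs} gives a nonflat null
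curve $F'$ on a thin thickening $M'\subset W_j^\circ$ of $S$, with
$|F'-F_{j-1}|<\epsilon_{j-1}/2$ on $M_{j-1}$ and
$\Pi F'(M'\setminus M_{j-1}^\circ)\subset\Omega\setminus K_{j-1}$.

Apply Lemma \ref{lem:main} to $F'$, the sets $K_{j-1}\subset K_j$, the
neighborhood $W_j^\circ$, and $\epsilon<\min\{\epsilon_{j-1}/2,1/j\}$. The
resulting pair $(M_j,F_j)$ satisfies (I$_j$)--(III$_j$), and \eqref{eq:stable}
holds for $Y=F_j$. By compactness and the Cauchy estimates on a large compact
subset of $M_j^\circ$, (IV$_j$) holds for small $\epsilon_j$.
\end{proof}

Put $N=\bigcup_jM_j$. The inclusions $M_j\subset W_j$ are homotopy
equivalences, so $H_1(N,\Z)\to H_1(\Ncal,\Z)$ is an isomorphism. Moreover,
$M_j$ and $W_j$ arise from $M_{j-1}$ and $W_{j-1}$ by attaching annuli and at
most one pair of pants along corresponding boundary curves. Hence orientation
preserving homeomorphisms $M_j\to W_j$ that match corresponding boundary curves
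can be chosen to extend one another. This proves (a).

By (II$_j$), the maps $F_j$ converge on $N$ to a holomorphic map $Y$ with
$\sum_k(dY_k)^2=0$ and $|Y-F_j|\le2\epsilon_j$ on $M_j$ for all $j\ge0$. The
choice of $\epsilon_0$ gives (b), and (IV$_j$) shows that $Y$ is a complete
immersion. Together they give
$\Pi Y(N\setminus M^\circ)\subset\Omega\setminus K$ and
$\Pi Y(N\setminus M_j^\circ)\subset\Omega\setminus K_j$ for all $j$. Finally,
$\Pi Y(M_0)\subset\Omega$ by the convex hull property. This proves (d).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Give the surface any complex structure, and remove a closed regular
neighborhood of a properly embedded ray. The remainder $\Ncal$ is homeomorphic
to the original surface. Every domain in $\Ncal$ omits a disc of the original
surface, so it has a Green function and is hyperbolic. Choose distinct points
$y,y'\in\Omega$ and a closed coordinate disc $(M,z)$ in $\Ncal$. Apply Theorem
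\ref{th:main} with $K=\{y\}$ and $X=y'+zw$, where $w\in\Agot\setminus\{0\}$ is
small.
\end{proof}

As in \cite{AL}, different choices of $V$ give the following.

\begin{corollary}
Every open orientable surface, with a suitable complex structure, admits a
complete proper null curve into a given convex domain of $\C^3$. The same holds
for holomorphic immersions into a convex domain of $\C^2$, and for conformal
minimal immersions with vanishing flux into a convex domain of $\R^3$.
\end{corollary}

\begin{proof}
Take $V=\C^3$, $\C^2\times\{0\}$ and $\R^3$. In each case
$|\Pi w|^2\ge|w|^2/2$ for $w\in\Agot$, so $\Pi F$ is a complete immersion.
\end{proof}

The other corollaries in \cite{AL}, including those on ${\rm SL}(2,\C)$ and
$\mathbb H^3$, are deduced there from the statement of the theorem and need no
change.

\section{Proof of Lemma \ref{lem:main}}\label{sec:lemma}

Step 1 describes the perturbation. Steps 2 and 3 use it to obtain (i)--(iii),
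and Step 4 uses it again to obtain (iv).

\subsection*{Step 1. Adding discs along the boundary}

In this step $F$ is any nonflat null curve on any region $M$. Write
$dF=\Phi(u)\theta$ and let $f$ be an Ahlfors function of $M$. For $r<1$ close
to $1$, $f$ is an unbranched covering of $\{r\le|z|\le1\}$ by the collar
$A_r=\{x\in M:|f(x)|\ge r\}$. Each $x\in A_r$ lies on a unique lift of a radial
segment. We call this lift the \emph{radius} through $x$, and we denote by
$x^*$ its endpoint on $\partial M$. The function $g=f\theta/df$ is holomorphic
and without zeros on $A_r$.

Given continuous maps $a_1,\dots,a_d\colon\partial M\to\C^2$, define for
$p\in\partial M$
\begin{equation}\label{eq:family}
P_p(z)=\sum_{k=1}^da_k(p)z^k,\qquad
H_p(z)=g(p)\int_0^z\Phi(P_p(\zeta))\,\frac{d\zeta}{\zeta}.
\end{equation}

\begin{claim}\label{cl:discs}
For every $\eta>0$ there are $r<1$ and nonflat null curves $F_n$ on $M$, defined
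for large $n$ and converging to $F$ uniformly on compact subsets of $M^\circ$,
with the following properties. If $x\in A_r$, $p=x^*$ and $z=f(x)^n$, then
\begin{enumerate}[\rm ({a}1)]
\item $|F_n(x)-F(p)-H_p(z)|<\eta$,
\item $|dF_n-H_p'(z)\,d(f^n)|\le\eta\,|d(f^n)|$ at $x$, provided that
$|z|\ge1/2$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\tau\in(0,1/2)$. The constants in $O(\cdot)$ below do not depend on
$\tau$, $r$, $n$ or $x$. Apply (M) to $\partial M$ in the interior of a
thickening of $M$, with $T$ consisting of one zero of $f$. We get meromorphic
maps $b_k$ with no other pole and with $|b_k-a_k|<\tau$ on $\partial M$. Fix
$r>1-\tau^2$ so close to $1$ that for all $x\in A_r$
\[
|b_k(x)-a_k(x^*)|<\tau,\qquad|g(x)-g(x^*)|<\tau,\qquad|F(x)-F(x^*)|<\tau .
\]
For large $n$ the map
\[
v_n=u+\sqrt n\,\sum_{k=1}^db_kf^{kn}
\]
is holomorphic on $M$, and $v_n\to u$ uniformly on compact subsets of
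$M^\circ$. Lemma \ref{lem:periods}, with a graph $\Gamma\subset M^\circ$, gives
maps $u_n=(I+B_n)(v_n+c_n)$ without zeros such that $\Phi(u_n)\theta$ is exact.
Let $F_n$ be the primitive that agrees with $F$ at a fixed interior point. Then
$F_n\to F$ on compact subsets of $M^\circ$, so $F_n$ is nonflat for large $n$.

Let $x,p,z$ be as in the statement, and write $dz=d(f^n)$. For large $n$,
\[
u_n(x)=\sqrt n\,P_p(z)+O\big(\tau\sqrt n\,|z|+1\big).
\]
Since $P_p(z)=O(|z|)$ and $\sqrt n\,|z|\le\tau n|z|^2+\tau^{-1}$, it follows
that
\[
\Phi(u_n(x))=n\,\Phi(P_p(z))+O\big(\tau n|z|^2+\tau^{-1}\big).
\]
Multiplying by $\theta=g\,dz/(nz)=g\,df/f$, we obtain
\begin{equation}\label{eq:key}
dF_n=H_p'(z)\,dz+O\big(\tau|dz|+\tau^{-1}|df|\big)\quad\text{on }A_r .
\end{equation}
Where $|z|\ge1/2$ we have $|df|\le2|dz|/n$, so the error there is $O(\tau|dz|)$
for large $n$.

Now integrate \eqref{eq:key} along the radius through $x$, from its inner
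endpoint $x'$ to $x$. On this path $p$ is constant, $\int|dz|\le1$ and
$\int|df|\le\tau^2$. Hence
\[
F_n(x)-F_n(x')=H_p(z)-H_p(f(x')^n)+O(\tau).
\]
As $n\to\infty$ we have $F_n(x')\to F(x')=F(p)+O(\tau)$ and
$H_p(f(x')^n)\to0$, uniformly in $x$. So (a1) and (a2) hold if $\tau$ is small
and $n$ is then taken large.
\end{proof}

\subsection*{Step 2. Attaching arcs}

We return to the data of Lemma \ref{lem:main}. After a translation we may
assume that $0\in K$, so that $h_K\ge0$. By the convex hull property
$\Pi F(M)\subset\Omega$. We enlarge $L$ so that $\Pi F(M)$ lies in its interior
relative to $V$.

Every point of $V\setminus K$ is strictly separated from $K$ by a hyperplane,
and $V\setminus\Agot$ is dense in $V$. So we can divide $\partial M$ into
finitely many compact arcs $I_i$, at least two on each boundary curve, and find
unit vectors $\nu_i\in V\setminus\Agot$ with
\begin{equation}\label{eq:sep}
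\esca{\nu_i,F}>h_K(\nu_i)\quad\text{on }I_i .
\end{equation}
At each division point $q$ attach to $M$ a short arc with a free end. Extend
$F$ over it as a parametrization of the segment $\{tF(q):1\le t\le t_0\}$. For
both indices $i$ with $q\in I_i$ we have $\esca{\nu_i,F(q)}>0$. Thus
\eqref{eq:sep} persists along the attached arc, and
$\esca{\nu_i,F}>h_L(\nu_i)$ at its free end if $t_0$ is large. By Lemma
\ref{lem:arcs} we may assume that $F$ is a nonflat null curve on the resulting
admissible set $S$. The change is as small as we wish, so it preserves the
conditions above.

Let $\tilde M$ be a thin thickening of $S$, inside the given neighborhood of
$M$, whose boundary runs along both sides of each attached arc. It is also a
thickening of $M$, and
\begin{equation}\label{eq:avoid}
\Pi F(\tilde M\setminus M^\circ)\cap K=\emptyset .
\end{equation}
Choose one point of $\partial\tilde M$ next to each free end. These points
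divide $\partial\tilde M$ into compact arcs $J_i$, where $J_i$ runs close to
$I_i$ and to the two arcs attached at its endpoints. If $\tilde M$ is thin
enough, then for some $\eta\in(0,1)$
\begin{align}
\esca{\nu_i,F}&>h_K(\nu_i)+2\eta\quad\text{on }J_i,\label{eq:K}\\
\esca{\nu_i,F}&>h_L(\nu_i)+2\eta\quad\text{at both endpoints of }J_i.
\label{eq:L}
\end{align}

\subsection*{Step 3. Moving the boundary out of $L$}

Put $R=1+\max_{y\in L}|y|+\max_{\tilde M}|F|$. Let $P_i$ and $E_i$ be given by
Lemma \ref{lem:enneper} for $\nu_i$, $R$ and $\eta$. Choose continuous
functions $\chi_i\colon J_i\to[0,1]$ that vanish at the endpoints and equal $1$
wherever the inequality in \eqref{eq:L} fails. We use the notation of Step 1 on
$\tilde M$. The function $g$ has a continuous square root on each arc $J_i$,
and
\[
P_p=\chi_i(p)\,g(p)^{-1/2}P_i,\qquad H_p=\chi_i(p)^2E_i\qquad(p\in J_i)
\]
is a continuous family of the form \eqref{eq:family}. Let $G=F_n$ be given by
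Claim \ref{cl:discs} for this family and this $\eta$. For large $n$, $G$ is as
close to $F$ on $M$ as we wish, and $\Pi G(M)\subset L$. By \eqref{eq:avoid},
$\Pi G$ also avoids $K$ on $\tilde M\setminus(M^\circ\cup A_r)$.

Suppose that $x\in A_r$ and $\Pi G(x)\in L$. Let $p=x^*\in J_i$,
$s=\chi_i(p)^2$ and $z=f(x)^n$. By (a1) and the choice of $R$ we have
$|s\,\Pi E_i(z)|\le R$. Hence (a1) and \eqref{eq:enneper} give
\[
\esca{\nu_i,G(x)}>\esca{\nu_i,F(p)}-2\eta+2Rs|z|^4 .
\]
By \eqref{eq:K} the right side exceeds $h_K(\nu_i)$, so $\Pi G(x)\notin K$. If
$x\in\partial\tilde M$, then $|z|=1$ and the right side even exceeds
$h_L(\nu_i)$. Indeed, either the inequality in \eqref{eq:L} holds at $p$, or
$s=1$ and the right side is larger than $2R$. This contradicts
$\Pi G(x)\in L$. We have shown that
\begin{equation}\label{eq:out}
\Pi G(\tilde M\setminus M^\circ)\cap K=\emptyset,\qquad
\Pi G(\partial\tilde M)\cap L=\emptyset .
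\end{equation}

It remains to discard the points that have left $\Omega$. The compact set
$Z=\{x\in\tilde M:\Pi G(x)\in L\}$ contains $M$ and lies in the open set
$U=\{x\in\tilde M^\circ:\Pi G(x)\in\Omega\}$. Choose finitely many disjoint
regions in $U$ whose interiors cover $Z$, and let $M'$ be the one containing
$M$. Let $\hat M$ be the union of $M'$ and the components of
$\tilde M\setminus M'$ that do not meet $\partial\tilde M$. As $M'$ is
connected, each annulus of $\tilde M\setminus M^\circ$ contains exactly one
essential curve of $\partial M'$, and the other curves bound the discs just
added. So $\hat M$ is a thickening of $M$. Since
$\partial\hat M\subset U\setminus Z$, we have
$\Pi G(\partial\hat M)\subset\Omega\setminus L$, and the convex hull property
gives $\Pi G(\hat M)\subset\Omega$. Together with \eqref{eq:out}, this shows
that $G$ satisfies (i), (ii) and (iii) on $\hat M$.

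\subsection*{Step 4. Increasing the intrinsic radius}

Conditions (i)--(iii) persist under uniformly small changes of $G$ on $\hat M$.
So the following claim, with $m$ large, finishes the proof.

\begin{claim}\label{cl:long}
For every integer $m\ge1$ there is a nonflat null curve $\hat F$ on $\hat M$
with
\[
|\hat F-G|\le\sqrt6\,m^{-1/6}\ \text{ on }\hat M,\qquad
\dist_{\hat F}(p_0,\partial\hat M)>m^{1/3}/3 .
\]
\end{claim}

\begin{proof}
Put $\delta=m^{-2/3}$ and fix $w_0\in\Agot$ with $|w_0|=\delta$. Let $f$ be an
Ahlfors function of $\hat M$. Let $Q$ consist of one point on each boundary
curve, chosen so that $f=1$ on $Q$. We construct nonflat null curves
$G_0=G,G_1,\dots,G_m$ on $\hat M$ such that, with $D_k=G_k-G$,
\begin{enumerate}[\rm ({b}1)]
\item $|D_k|^2\le6k\delta^2$ on $\partial\hat M$,
\item on $Q$, $|D_k|<\delta$ if $k$ is even and $|D_k-w_0|<\delta$ if $k$ is
odd,
\item $\dist_{G_k}(p_0,\partial\hat M)>k\delta/3$.
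\end{enumerate}
By the maximum principle, $\hat F=G_m$ then proves the claim.

The conditions hold for $k=0$. Assume them for some $k<m$, and use the notation
of Step 1 for $G_k$. We first find a continuous map
$a\colon\partial\hat M\to\C^2$ such that $w=\frac12g\,\Phi(a)$ satisfies
\begin{equation}\label{eq:w}
|w|=\delta\ \text{ and }\ |\ell_{D_k}(w)|\le2\delta^2\ \text{ on }
\partial\hat M,\qquad w=(-1)^kw_0\ \text{ on }Q .
\end{equation}
The first condition says that $|a|^2=\sqrt2\,\delta/|g|$. The smooth map
$(p,b)\mapsto\Phi(b)-D_k(p)$ from $\partial\hat M\times\C^2$ to $\C^3$ goes from
real dimension $5$ to real dimension $6$. So it omits a vector $c$ with
$|c|<\delta$, and then $D_k+c\notin\Agot$ everywhere on $\partial\hat M$.

Consider the boundary curve through $q\in Q$. By (b2), $|D_k|<2\delta$ on a
short open arc $\beta$ around $q$. On the complementary compact arc,
\eqref{eq:roots} allows us to follow continuously one of the two roots of
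$\ell_{D_k+c}(\Phi(a))=0$. We lift it to a continuous map $a$ with $|w|=\delta$.
On this arc $|\ell_{D_k}(w)|=|\ell_c(w)|\le\delta^2$. Spheres in $\C^2$ are path
connected, so $a$ extends continuously over $\beta$ with $|w|=\delta$ and
$w(q)=(-1)^kw_0$. On $\beta$ no orthogonality is needed, since
$|\ell_{D_k}(w)|\le|D_k|\,\delta\le2\delta^2$. This gives \eqref{eq:w}.

Take $P_p(z)=a(p)z$ in \eqref{eq:family}, so that $H_p(z)=z^2w(p)$. Let
$G_{k+1}$ be the curve obtained from $G_k$ by Claim \ref{cl:discs}, with
$\eta<\delta/3$ small and $n$ large. On $\partial\hat M$, (a1) and
\eqref{eq:w} give
\[
|D_{k+1}-(D_k+f^{2n}w)|<\eta,\qquad
|D_k+f^{2n}w|^2\le|D_k|^2+5\delta^2 .
\]
Also $f^{2n}w=(-1)^kw_0$ on $Q$. Hence (b1) and (b2) hold for $k+1$ if $\eta$
is small.

For (b3), choose a region $C\subset\hat M^\circ$ with $p_0\in C^\circ$ and
$\dist_{G_k}(p_0,\partial C)>k\delta/3$. For large $n$ the same inequality
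holds for $G_{k+1}$, and the band $\{|f|^n\ge1/2\}$ lies in $A_r\setminus C$.
On this band $|H_p'(z)|=2|z|\delta\ge\delta$, so (a2) gives
$|dG_{k+1}|\ge\frac23\delta\,|d(f^n)|$. A path from $p_0$ to $\partial\hat M$
first leaves $C$ and later crosses the band, where $|f^n|$ goes from $1/2$ to
$1$. Its length for $G_{k+1}$ is therefore at least
$\dist_{G_{k+1}}(p_0,\partial C)+\delta/3$. This proves (b3) for $k+1$.
\end{proof}

This completes the proof of Lemma \ref{lem:main}.

\end{document}
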